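\documentclass[leqno,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\cK}{\mathcal K}
\newcommand{\LB}{\underline T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Uniformly valid tests for relevant changes in eigensystems of functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
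Existing tests for a relevant change in an eigenvalue or eigenfunction of a functional time series require separated eigenvalues, a positive threshold, positive long run variances and a change point in a known interior part of the sample. We construct tests whose asymptotic level is controlled uniformly, without any of these conditions. They detect relevant changes at the optimal rate, which for eigenvalues is unaffected by ties. In the regular case they attain both the nominal level and the Gaussian power envelope for a known change point. We also prove that exactness of the level cannot be extended to ties, and that near a tie the existing self-normalized tests can have size arbitrarily close to one.
\end{abstract}

Keywords: functional time series, relevant changes, multiple eigenvalues, uniform inference, optimal rates

\section{Introduction}\label{intro}

Functional principal component analysis describes a sample of curves by a few eigenfunctions of its covariance operator. For a time series such a description is useful only if the eigensystem stays roughly the same over the period of observation. Tests for the exact constancy of the spectrum are given by \cite{ARS}. Since small changes are usually harmless, it is often more informative to ask whether a change exceeds a given size. This view was brought to change point analysis by \cite{DW} and was combined with self-normalization by \cite{DKV}.

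The work closest to ours is that of \cite{DK}. Let $T$ denote the distance between the $j$-th eigenvalues, or between the $j$-th eigenfunctions, before and after an unknown change point. They construct self-normalized tests for
\begin{equation}\label{hyp}
H_0: T\le\Delta\qquad vs.\qquad H_1:T>\Delta .
\end{equation}
Their main results (Theorems 2.5 and 2.6 in the arXiv version, whose numbering we use) state that the rejection probability tends to $0$, $\alpha$ or $1$ according as $T<\Delta$, $T=\Delta$ or $T>\Delta$. The model is fixed as the sample grows. The leading eigenvalues have to be distinct, certain long run variances have to be positive, and the relative location of the change has to lie in a known interval $(\varepsilon,1-\varepsilon)$. The proofs also need $\Delta>0$. Separated eigenvalues are likewise assumed in the two sample problems of \cite{ADR} and \cite{vDD}, and in the recent simultaneous inference of \cite{CLH}. The assumption matters in practice: in the temperature data of \cite{DK} the third to fifth eigenvalues before the change are estimated as $0.26$, $0.24$ and $0.21$, from $92$ curves.

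Some of these difficulties have been studied separately in other models. \cite{HLPP} adapt the bootstrap to fixed ties of eigenvalues, and \cite{Tor} allows for ties when testing for a change in the mean. \cite{PRV} test a prescribed principal direction of independent vectors under shrinking gaps. \cite{EM14} treat inference on parameters before and after a break whose date is poorly identified. \cite{Bas} obtains exact tests for a different non-smooth relevant hypothesis, concerning the supremum norm of a change in the mean. We know of no test for \eqref{hyp} with a uniform guarantee on its level.

In this paper we construct such a test. Let $n$ be the length of the shorter regime and $g$ the spectral gap at the $j$-th eigenvalue. Under moment and dependence conditions that are slightly weaker than those of \cite{DK}, we prove the following.
\begin{enumerate}
\item The test has asymptotic level $\alpha$ uniformly over all spectra, indices $j$, thresholds $\Delta\ge0$, long run variances and locations of the change.
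\item If the change in the covariance operator is detectable, the test is consistent once $T-\Delta$ is of larger order than $n^{-1/2}$ for eigenvalues, or $g^{-1}n^{-1/2}$ for eigenfunctions. The rates and the detectability condition are sharp.
\item In the regular case, which includes that of \cite{DK}, the level is asymptotically exact. The local power is strictly larger than that of their tests, and it is optimal for Gaussian data.
\end{enumerate}
One would like to have an exact level at ties as well. We show that this is incompatible with the first two properties.

Several ingredients of the construction are known. We invert a test of homogeneity to obtain a set of plausible change points, as in \cite{EM07}, and take the worst case over this set, as in \cite{BB}. Critical values that adapt to the strength of identification appear in \cite{AC}. The iterated logarithm in our weights is the one found by \cite{GHZ} and \cite{VFLR} for changes in a mean, and by \cite{Moen} for changes in a variance. Our impossibility results follow ideas of \cite{And} and \cite{HP}. The main work lies in dividing the level between a global and a linearized bound so that neither the rate nor the efficiency is lost, with error bounds free of the dimension and of the spectrum.

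Section \ref{sec2} defines the test and states the main theorem. Section \ref{sec3} contains the lower bounds and the counterexample to the self-normalized tests. The proofs are given in Appendix \ref{appA} and rest on five lemmas in Appendix \ref{appB}.

\section{Uniform testing for relevant changes}\label{sec2}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of any Hilbert space. For operators these are the Hilbert--Schmidt ones. For a random element $U$ let $\|U\|_p=(\E\|U\|^p)^{1/p}$. We observe centered random functions $X_1,\dots,X_N$ in $L^2[0,1]$, where
\begin{equation}\label{model}
X_t=\begin{cases}X_t^{(1)},&t\le k_0,\\ X_t^{(2)},&t>k_0,\end{cases}
\end{equation}
for an unknown $k_0\in\{1,\dots,N-1\}$. Put $n_1=k_0$, $n_2=N-k_0$, $n=\min(n_1,n_2)$, $Y_t=X_t\otimes X_t$ and $C_i=\E[X_0^{(i)}\otimes X_0^{(i)}]$.

\begin{assumption}\label{ass}
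There are constants $p\in(2,3]$ and $M\ge1$ such that the following holds for $i=1,2$ and all $N$.
\begin{itemize}
\item[1.] $X_t^{(i)}=f^{(i)}(\epsilon_t,\epsilon_{t-1},\dots)$ for a measurable map $f^{(i)}$ and i.i.d.\ innovations $(\epsilon_t)_{t\in\mathbb Z}$. Moreover $\E X_0^{(i)}=0$ and $\E\|X_0^{(i)}\|^2\ge1/M$.
\item[2.] If $X_{0,m}^{(i)}$ is obtained from $X_0^{(i)}$ by replacing $(\epsilon_t)_{t\le-m}$ with an independent copy, then
\[
\|X_0^{(i)}\|_{2p}+\sum_{m\ge1}\|X_0^{(i)}-X_{0,m}^{(i)}\|_{2p}\le M .
\]
\end{itemize}
\end{assumption}

For fixed non-zero processes this follows from Assumption 2.1 of \cite{DK}, with $2p=4+\delta$. The test will not use $p$ or $M$. \emph{Unless a model is called fixed, the two processes, the location $k_0$, the index $j$ and the threshold $\Delta$ may depend on $N$ in an arbitrary way.} Statements along all such sequences are equivalent to uniform statements for given $p$ and $M$. Limits are taken as $N\to\infty$, and $\alpha\in(0,1/2)$ is fixed.

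We treat eigenvalues ($a=0$) and eigenfunctions ($a=1$) together. For a positive semidefinite Hilbert--Schmidt operator $A$, let $\tau_1(A)\ge\tau_2(A)\ge\dots$ be its eigenvalues, let $\tau_0(A)=\infty$, and let $v_j(A)$ be a unit eigenfunction for $\tau_j(A)$. In case of a tie any (measurable) choice is allowed. For a pair $\bA=(A_1,A_2)$ of such operators define
\[
T(\bA)=\begin{cases}|\tau_j(A_1)-\tau_j(A_2)|,&a=0,\\[2pt]
\big(1-\langle v_j(A_1),v_j(A_2)\rangle^2\big)^{1/2},&a=1.\end{cases}
\]
The squared distances used by \cite{DK} are $E_j=T^2$ for $a=0$ and $D_j=2-2\sqrt{1-T^2}$ for $a=1$. Their hypotheses are therefore \eqref{hyp} with a transformed threshold. We also need
\[
g(\bA)=\min_{i=1,2}\min\{\tau_{j-1}(A_i)-\tau_j(A_i),\ \tau_j(A_i)-\tau_{j+1}(A_i)\},\qquad
\gamma(\bA)=\min\{g(\bA),\ g(\bA)^aT(\bA)\},
\]
with the conventions $0^0=1$ and $1/0=\infty$. The function $T$ is smooth where $\gamma>0$. With $v_i=v_j(A_i)$ and $i'=3-i$, its gradient has the components
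\begin{equation}\label{grad}
G_i(\bA)=\begin{cases}\operatorname{sign}\big(\tau_j(A_i)-\tau_j(A_{i'})\big)\,v_i\otimes v_i,&a=0,\\[4pt]
-\dfrac{\langle v_1,v_2\rangle}{2T(\bA)}\big(v_i\otimes R_iv_{i'}+R_iv_{i'}\otimes v_i\big),&a=1.\end{cases}
\end{equation}
Here $R_i$ is the inverse of $\tau_j(A_i)-A_i$ on the orthogonal complement of $v_i$, and $R_iv_i=0$. Without an argument, $T$, $g$, $\gamma$ and $G_i$ refer to the true pair $\bC=(C_1,C_2)$.

Let $\Sigma_i$ be the long run covariance operator of $(X_t^{(i)}\otimes X_t^{(i)})_t$, see Lemma \ref{mom}. If $\gamma>0$, put
\[
\sigma^2=\sum_{i=1}^2\frac{\langle\Sigma_iG_i,G_i\rangle}{n_i}.
\]
Finally, let $L(z)=1+\log(1+\log_2z)$ for $z\ge1$, and
\[
\rho_N=\|C_1-C_2\|\sqrt{\frac n{L(N/n)}},\qquad \kappa_N=\gamma\sqrt{\frac n{L(N/n)}}.
\]
The first number measures how visible the change is, and the second how regular the problem is. Lemma \ref{pert} shows that $\kappa_N\le2\rho_N$.

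\subsection{Plausible change points}

A candidate $k\in\{1,\dots,N-1\}$ splits the sample into $I_1(k)=\{1,\dots,k\}$ and $I_2(k)=\{k+1,\dots,N\}$. Denote their lengths by $n_i(k)$ and the smaller length by $n(k)$. Let $\hat C_i(k)$ be the average of the $Y_t$ over $I_i(k)$. The values of $T,g,\gamma,G_i$ at $\hat\bC(k)=(\hat C_1(k),\hat C_2(k))$ are denoted by $\hat T(k),\hat g(k),\hat\gamma(k),\hat G_i(k)$.

To estimate $\Sigma_i$ we use differences of block sums, in the spirit of \cite{WZ}. Cut $I_i(k)$ into consecutive blocks of lengths $2,4,6,\dots$, starting from $t=1$ if $i=1$ and from $t=N$ if $i=2$. Let $B$ be the number of complete blocks. Let $H_b$ be the sum of the $Y_t$ over the first half of block $b$ minus the sum over its second half, divided by $\sqrt{2b}$. With $b^*$ an index that maximizes $\|H_b\|$ over $b\le B$, define
\[
\hat\Sigma_i(k)=\frac1B\sum_{b\le B,\ b\ne b^*}H_b\otimes H_b,\qquad
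\hat u=\frac1N\sum_{t=1}^N\|X_t\|^2,\qquad
\hat s(k)=\hat u+\max_{i=1,2}\big(\tr\hat\Sigma_i(k)\big)^{1/2},
\]
where $\hat\Sigma_i(k)=0$ if $B\le1$. Removing the largest term protects the estimator against a change inside $I_i(k)$. The empirical regularity at $k$ is described by
\[
\hat\kappa(k)=\frac{\hat\gamma(k)}{\hat s(k)}\sqrt{\frac{n(k)}{L(N/n(k))}},\qquad
\hat x(k)=\max\{x_0,\hat\kappa(k)^{1/3}\},\qquad x_0=2+2\sqrt{\log(20/\alpha)} .
\]

For an interval $I$ of $m$ integers, let $Y_I(l)$ be the sum of the $Y_t$ over its first $l$ elements, and set
\[
Q_I=\max_{0<l<m}\frac{\|Y_I(l)-\frac lmY_I(m)\|}{\sqrt{\bar l\,L(m/\bar l)}},\qquad \bar l=\min(l,m-l).
\]
Let $Q(k)$ be the maximum of $Q_{I_i(k)}$ over those $i$ with $n_i(k)>L(N)$. The set of plausible change points is the non-empty set
\[
\cK=\Big\{k:\ Q(k)\le2\hat x(k)\hat s(k)+\min_{k'}Q(k')\Big\}.
\]
If the change is visible, each of its elements is as good as the true location.

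\begin{proposition}\label{loc}
Suppose that Assumption \ref{ass} holds and that $\rho_N\to\infty$. Then $L(N)=o(n)$,
\[
\max_{k\in\cK}|k-k_0|=o_P(n)\qquad\text{and}\qquad\max_{k\in\cK}\|\hat C_i(k)-\hat C_i(k_0)\|=o_P(n^{-1/2})\quad(i=1,2).
\]
\end{proposition}

\subsection{Relevant changes in eigenvalues and eigenfunctions}

Let $\Phi$ be the standard normal distribution function, $z_\beta=\Phi^{-1}(\beta)$ and $\psi(x)=10e^{-x^2/4}$. Suppressing the argument $k$ of the estimators, put
\[
\hat e=\frac{\hat s}{\hat g^a\sqrt{n(k)}},\qquad
\hat\sigma^2=\sum_{i=1}^2\frac{\langle\hat\Sigma_i\hat G_i,\hat G_i\rangle}{n_i(k)},\qquad
\hat z=z_{1-\alpha+\psi(\hat x-2)} .
\]
Since $\psi(x_0-2)=\alpha/2$, we have $z_{1-\alpha}\le\hat z\le z_{1-\alpha/2}$. The margin of error at $k$ is
\begin{equation}\label{width}
\hat w(k)=\begin{cases}
\infty,&n(k)\le L(N),\\
4x_0\hat e,&n(k)>L(N),\ \hat x=x_0,\\
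\hat z\hat\sigma+\Big(\dfrac{44}{\hat x}+\dfrac1{\log n(k)}\Big)\hat e,&n(k)>L(N),\ \hat x>x_0 .
\end{cases}
\end{equation}
The second line is a Lipschitz bound, which is valid at ties. In the third line $\hat\gamma>0$, so that $\hat\sigma$ is defined. The two extra terms there account for the curvature of $T$ and for a possibly vanishing long run variance. We reject the null hypothesis in \eqref{hyp} whenever
\begin{equation}\label{test}
\LB:=\min_{k\in\cK}\big(\hat T(k)-\hat w(k)\big)_+>\Delta .
\end{equation}
(If all observations vanish, put $\LB=0$.) The statistic $\LB$ does not depend on $\Delta$, and it is a lower confidence bound for $T$.

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds, and let $a\in\{0,1\}$.
\begin{itemize}
\item[(a)] Without any further condition, $\limsup\P(\LB>T)\le\alpha$. Hence the test \eqref{test} has asymptotic level $\alpha$ uniformly over the null hypothesis.
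\item[(b)] If $\rho_N\to\infty$, then $\sqrt n\,g^a(\LB-T)=O_P(1)$. In particular,
\[
\P(\LB>\Delta)\to\begin{cases}0,&\sqrt n\,g^a(T-\Delta)\to-\infty,\\1,&\sqrt n\,g^a(T-\Delta)\to+\infty.\end{cases}
\]
\item[(c)] If $\kappa_N\to\infty$ and $\liminf\sqrt n\,g^a\sigma>0$, then $(\LB-T)/\sigma\to_D\mathcal N(-z_{1-\alpha},1)$. Consequently
\[
\P(\LB>\Delta)=\Phi\Big(\frac{T-\Delta}\sigma-z_{1-\alpha}\Big)+o(1).
\]
\end{itemize}
\end{theorem}

For eigenvalues the gap plays no role in (b). If $n$ is of order $N$, then $\sqrt n\,g^a(T-\Delta)\to\infty$ already implies $\rho_N\to\infty$, because $g^aT\le2\|C_1-C_2\|$. For fixed models the theorem gives the following extension of Theorems 2.5 and 2.6 of \cite{DK}.

\begin{corollary}\label{fixed}
Let the two processes, $j$ and $\Delta\ge0$ be fixed, let Assumption \ref{ass} hold, and let $k_0=\lfloor\theta_0N\rfloor$ for some $\theta_0\in(0,1)$. If $a=1$, suppose that $g>0$, so that the two eigenfunctions are identified. Then $\P(\LB>\Delta)$ tends to $0$ if $T<\Delta$ and to $1$ if $T>\Delta$. If $T=\Delta$, its upper limit is at most $\alpha$, and it converges to $\alpha$ provided that $\Delta$, $g$ and $\sigma$ are positive.
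\end{corollary}

\begin{remark}
Consider a fixed model with $T>0$ that satisfies the assumptions of \cite{DK}, and thresholds $\Delta=T-h\sigma$ with $h>0$. By their limit theorems, the power of the self-normalized test tends to $\P(Z+h>q_{1-\alpha}V)$. Here $Z$ is standard normal, $V$ is a non-degenerate random variable independent of $Z$, and $\P(Z>q_{1-\alpha}V)=\alpha$. By the uniqueness part of the Neyman--Pearson lemma, this limit is strictly smaller than our limit $\Phi(h-z_{1-\alpha})$.
\end{remark}

\begin{remark}
The proof of (a) also shows that $\max_{k\in\cK}(\hat T(k)+\hat w(k))$ is a uniformly valid upper confidence bound, since all deterministic estimates in it are two-sided and Lemma \ref{lin} applies to both signs. This yields confidence intervals and tests of equivalence.
\end{remark}

\begin{remark}
Our test is studentized rather than self-normalized. It involves no bandwidth or trimming fraction, but the constants in \eqref{width} come from worst case bounds. We therefore expect it to be conservative in samples of moderate size, and we make no claim about finite samples. For $\Delta=0$ we prove the level and the rate, but not exactness.
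\end{remark}

\section{Optimality and limitations}\label{sec3}

By a \emph{Gaussian model} we mean a model \eqref{model} with independent Gaussian observations that satisfies Assumption \ref{ass}. The notation $\diag(\cdot)$ refers to a fixed orthonormal system $e_1,e_2,\dots$

\subsection{Lower bounds}

\begin{theorem}\label{lower}
Let $a\in\{0,1\}$.
\begin{itemize}
\item[(a)] Take Gaussian models with $T=\Delta$ that satisfy the conditions of Theorem \ref{main}(c), and let $h>0$. There are Gaussian alternatives with the same $k_0$ and with distance $\Delta+(h+o(1))\sigma$, against which every test of asymptotic level $\alpha$ has power at most $\Phi(h-z_{1-\alpha})+o(1)$. The test \eqref{test} attains this bound.
\item[(b)] Let $j=1$, $\Delta=0$ and $\theta_N\to0$. For every test of asymptotic level $\alpha$ there are Gaussian models with
\[
\theta_NN\le k_0\le N/2,\qquad g\to1,\qquad\sqrt n\,T\to\infty,\qquad\liminf\rho_N>0,
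\]
against which its power is at most $\alpha+o(1)$.
\end{itemize}
\end{theorem}

For eigenvalues in a Gaussian model, $\sigma^2=2\sum_i\tau_j(C_i)^2/n_i$. For eigenfunctions, take $j=1$, $C_1=\diag(1+g,1)$, and let $C_2$ be its rotation by the angle $\arcsin\Delta$ in the plane of $e_1$ and $e_2$. Then $\sigma^2=(1-\Delta^2)(1+g)g^{-2}(n_1^{-1}+n_2^{-1})$. So (a) shows in particular that the rate $g^{-a}n^{-1/2}$ is optimal, even for known $k_0$. Part (b) shows that the condition $\rho_N\to\infty$ cannot be relaxed to $\liminf\rho_N>0$. Thus the iterated logarithm is needed.

\subsection{Tied and nearly tied eigenvalues}

Theorem \ref{main} gives an exact level only if $\kappa_N\to\infty$. This restriction cannot be avoided.

\begin{theorem}\label{imposs}
Let $j=1$ and $k_0=\lfloor N/2\rfloor$.
\begin{itemize}
\item[(a)] Let $a\in\{0,1\}$ and fix $\Delta\in(0,1/2]$. Suppose that a test is consistent along all Gaussian models with $\sqrt n\,g^a(T-\Delta)\to\infty$. Then for every $K<\infty$ there are Gaussian models with $T=\Delta$, $\liminf\sqrt n\,g^a\sigma>0$ and $\liminf\kappa_N\ge K$, along which its rejection probability does not converge to $\alpha$.
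\item[(b)] Let $a=0$, and let $\LB'$ be any statistic with $\limsup\P(\LB'>T)\le\alpha$ along all Gaussian models. Then there is a fixed Gaussian model with $T>0$ and $g=0$ in which at least one of the statements $\sqrt n(\LB'-T)=O_P(1)$ and $\P(\LB'>T)\to\alpha$ fails.
\end{itemize}
\end{theorem}

Finally, the tests of \cite{DK} do not themselves satisfy Theorem \ref{main}(a). They split the sample at a trimmed CUSUM estimator and compute plug-in estimates $\hat E(\lambda)$ and $\hat D(\lambda)$ of $E_j$ and $D_j$ from the first fraction $\lambda$ of both parts. The eigenvalue test rejects if
\begin{equation}\label{DKtest}
\hat E(1)-\Delta_\tau>q_{1-\alpha}\Big(\int\lambda^4\{\hat E(\lambda)-\hat E(1)\}^2\,\nu(d\lambda)\Big)^{1/2}.
\end{equation}
The eigenfunction test has $\hat D$ and $\Delta_v$ in place of $\hat E$ and $\Delta_\tau$. We use their implementation, in which $\nu$ is uniform on $\{1/20,\dots,19/20\}$, $\alpha=0.05$ and $q_{1-\alpha}=9.895$.

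\begin{proposition}\label{fail}
Let $j=1$ and $k_0=\lfloor N/2\rfloor$. Consider the Gaussian model with $C_2=\diag(1,1/2)$ and $C_1=2\diag(1,1-N^{-1},\dots,1-N^{-1})$ of rank $d$, so that $E_1=1$ and $D_1=0$. For $\Delta_\tau=1$ and any $\Delta_v\in[0,2)$ both null hypotheses are true, but both tests satisfy
\[
\lim_{d\to\infty}\liminf_{N\to\infty}\P(\text{rejection})=1 .
\]
The same holds for the eigenvalue test in the fixed model with $C_1=2\diag(1,\dots,1)$.
\end{proposition}

\appendix

\section{Proofs}\label{appA}

We extend \eqref{model} to all $t\in\mathbb Z$ and write
\[
\xi_t=Y_t-\E Y_t,\qquad S_I=\sum_{t\in I}\xi_t,\qquad s_i^2=\tr\Sigma_i,\qquad|\bA|=\|A_1\|+\|A_2\| .
\]
Intervals consist of integers. For an interval $I$ of length $m$ let
\[
Z_I=\max_J\frac{\|S_J\|}{\sqrt{|J|\,L(m/|J|)}},
\]
where $J$ runs through the non-empty initial and final subintervals of $I$. The letter $c$ denotes constants that do not depend on $N$. Since all claims concern arbitrary sequences of models, we may pass to subsequences.

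The function $L$ is increasing, grows more slowly than any power, and satisfies $L(1)=1$ and
\[
L(zz')\le L(z)+L(z')-1\le L(z)L(z').
\]
Moreover $l\mapsto lL(m/l)$ is increasing on $(0,m/2]$, because $zL'(z)<1$ for $z\ge2$.

\subsection{Proof of Proposition \ref{loc}}

Put $\delta=C_1-C_2$. As $\|\delta\|\le2M^2$, the condition $\rho_N\to\infty$ gives $L(N/n)=o(n)$. Hence $n\to\infty$ and $L(N)\le L(N/n)+L(n)=o(n)$.

\textbf{Step 1:} We bound $Q$ on $\cK$. The expectation of $\hat C_1(k)-\hat C_2(k)$ is $(k_0/k)\delta$ if $k\ge k_0$, and $(n_2/(N-k))\delta$ otherwise. Its norm is at most $\min\{1,n/n(k)\}\|\delta\|$. The centered part has norm at most $2Z_{[1,N]}\{L(N/n(k))/n(k)\}^{1/2}$. The monotonicity properties of $L$ and Lemma \ref{pert}(i) give
\[
\max_k\hat\kappa(k)\le2\big(\rho_N+2Z_{[1,N]}\big)/\hat u=O_P(\rho_N),
\]
where we used Lemmas \ref{mom} and \ref{lil}. Furthermore, $\max_k\hat s(k)=O_P(1)$ by Lemma \ref{var}, and $\min_kQ(k)\le Q(k_0)=O_P(1)$ by Lemma \ref{lil}. Therefore
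\begin{equation}\label{Qmax}
\max_{k\in\cK}Q(k)=O_P(\rho_N^{1/3}).
\end{equation}

\textbf{Step 2:} Let $k=k_0+d\in\cK$ with $d>0$. The case $k<k_0$ is symmetric. Put $m=\min(k_0,d)$. Since $k>L(N)$, we have $Q_{I_1(k)}\le Q(k)$. At $l=k_0$ the numerator of $Q_{I_1(k)}$ equals
\[
\frac{k_0d}k\Big\|\delta+\frac{S_{(0,k_0]}}{k_0}-\frac{S_{(k_0,k]}}d\Big\|,\qquad\text{and}\qquad\frac{k_0d}k\ge\frac m2 .
\]
If $d\le k_0$, then $\|S_{(k_0,k]}\|/d\le Z_{(k_0,2k_0]}\{L(k/m)/m\}^{1/2}$. By Lemma \ref{mom}(ii), both $\sup_{d>k_0}\|S_{(k_0,k]}\|/d$ and $\|S_{(0,k_0]}\|/k_0$ are $O_P(k_0^{-1/2})$. Together with \eqref{Qmax} this yields
\begin{equation}\label{key}
\|\delta\|\le\Omega\sqrt{L(k/m)/m},
\end{equation}
with a random variable $\Omega=O_P(\rho_N^{1/3})$ that does not depend on $k$.

If $d\ge n$, then $m\ge n$ and \eqref{key} gives $\rho_N\le\Omega$. The probability of this event tends to zero. Outside it we have $m=d<n$, and \eqref{key} gives
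\[
\rho_N^2\le\Omega^2\,\frac nd\,L\Big(\frac nd\Big)\le c\,\Omega^2\Big(\frac nd\Big)^{4/3}.
\]
Thus $d/n=O_P(\rho_N^{-1})$ uniformly on $\cK$, which proves the claim about the location.

\textbf{Step 3:} The observations on the wrong side of $k$ shift the mean of $\hat C_1(k)$ by $-(d/k)\delta$ and do not affect the mean of $\hat C_2(k)$. By \eqref{key},
\[
\frac dk\|\delta\|\le\frac\Omega{\sqrt k}\sqrt{\frac dkL\Big(\frac kd\Big)}\le\frac{c\,\Omega}{\sqrt n}\Big(\frac dn\Big)^{2/5}=O_P\big(n^{-1/2}\rho_N^{-1/15}\big).
\]
For the centered parts let $d_N=n\rho_N^{-1/2}$. With probability tending to one, $\cK$ is contained in $I=[k_0-d_N,k_0+d_N]$. For $k\in I$, Lemma \ref{mom}(ii) gives
\[
\Big\|\frac{S_{I_i(k)}}{n_i(k)}-\frac{S_{I_i(k_0)}}{n_i}\Big\|\le\frac cn\max_{J\subset I}\|S_J\|+\frac{c\,d_N}n\,\frac{\|S_{I_i(k_0)}\|}{n_i}=o_P(n^{-1/2}).
\]
This completes the proof. \hfill$\Box$

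\subsection{Proof of Theorem \ref{main} and Corollary \ref{fixed}}

\paragraph{Part (a).} All estimators are evaluated at $k_0$. If $\LB>T$, then $k_0\notin\cK$ or $\hat T-\hat w>T$. Note that $x_0>5.8$, since $\alpha<1/2$.

Suppose first that $n\le L(N)$. Then $\hat w=\infty$, and $Q(k_0)=Q_I\le2Z_I$ for the longer segment $I=I_i(k_0)$. By Lemmas \ref{mom} and \ref{var}, $\hat s\ge s_i+1/(2M)$ with probability tending to one. Lemma \ref{lil} gives $\limsup\P(k_0\notin\cK)\le\psi(x_0)<\alpha$.

From now on let $n>L(N)$, so that $n\to\infty$. Put $Z=\max_iZ_{I_i(k_0)}$ and $s=\E\hat u+\max_is_i$. The same lemmas show that $1/M\le s\le c$, that $\hat s=s+o_P(1)$, and that
\begin{equation}\label{tail}
\limsup\P(Z>x\hat s)\le\psi(x)\qquad\text{for every fixed }x\ge x_0 .
\end{equation}

\textbf{Step 1:} We reduce the error event to an event for a linear statistic. Suppose that $Z\le\hat x\hat s$. Then $k_0\in\cK$, and
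\[
r:=|\hat\bC-\bC|\le2Z/\sqrt n\le2\hat x\hat s/\sqrt n .
\]
If $\hat x=x_0$, Lemma \ref{pert}(i) gives $|\hat T-T|\le4x_0\hat e=\hat w$, so that $\LB\le T$.

If $\hat x>x_0$, then $\hat\gamma\ge\hat x^3\hat s/\sqrt n$, and hence $r/\hat\gamma\le2/\hat x^2\le1/16$. We apply Lemma \ref{pert}(ii) with $\bA=\hat\bC$ and $\bB=\bC$. It gives $\gamma>0$, $g\ge7\hat g/8$ and
\[
|\hat T-T-\Lambda_G|\le\frac{11r^2}{2\hat g^a\hat\gamma}\le\frac{22\hat e}{\hat x},\qquad
\|\hat G_i-G_i\|\le\frac{22}{\hat x^2\hat g^a}.
\]
Here and below, $\Lambda_G$ and $\hat\sigma_G$ are the quantities defined before Lemma \ref{lin}, for the true gradient $G=(G_1,G_2)$. The map $F\mapsto\hat\sigma_F$ is a seminorm, bounded by $\sqrt{2/n}\,\hat s\max_i\|F_i\|$. Moreover $\sqrt2\,\hat z\le2\sqrt{\log(2/\alpha)}\le\hat x$. Thus $\hat z|\hat\sigma-\hat\sigma_G|\le22\hat e/\hat x$. In view of \eqref{width}, we have shown that on the event $\{Z\le\hat x\hat s\}$,
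\begin{equation}\label{reduce}
\LB>T\quad\Longrightarrow\quad\gamma>0\ \text{ and }\ \Lambda_G>\hat z\hat\sigma_G+\frac{7\hat s}{8g^a\sqrt n\log n}.
\end{equation}
We apply Lemma \ref{lin} to $F=g^aG$ and obtain, for every fixed $z\ge0$,
\begin{equation}\label{level}
\limsup\P\big(\LB>T,\ Z\le\hat x\hat s,\ \hat z\ge z\big)\le1-\Phi(z).
\end{equation}

\textbf{Step 2:} It remains to deal with the randomness of $\hat x$ and $\hat z$. We may assume that $\kappa_N/s\to\kappa\in[0,\infty]$. Since the function $\gamma$ is $4$-Lipschitz,
\begin{equation}\label{kappa}
|\hat\kappa-\kappa_N/\hat s|\le8Z/\hat s .
\end{equation}
If $\kappa=\infty$, then $\hat x\to\infty$ in probability. Thus $\P(Z>\hat x\hat s)\to0$, and the claim follows from \eqref{level} with $z=z_{1-\alpha}$.

If $\kappa<\infty$, let $y\ge0$ solve $y^3+9y=\kappa$, and put $x_*=\max(x_0,y)$. By \eqref{kappa}, we have $|\hat\kappa-\kappa|\le9x_*$ on the event $\{Z\le x_*\hat s\}$, apart from a set of vanishing probability. This inequality implies $\hat\kappa\le x_*^3+18x_*\le(x_*+2)^3$. If $x_*>x_0$, it also implies $\hat\kappa\ge x_*^3$. In either case
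\[
x_*\le\hat x\le x_*+2 .
\]
It follows that $Z\le\hat x\hat s$ and $\hat z\ge z_{1-\alpha+\psi(x_*)}$. Now \eqref{tail} and \eqref{level} give
\[
\limsup\P(\LB>T)\le\psi(x_*)+\big(\alpha-\psi(x_*)\big)=\alpha .
\]

\paragraph{Part (b).} In this part and the next, all stochastic orders are uniform in $k\in\cK$. By Proposition \ref{loc},
\begin{equation}\label{close}
n_i(k)/n_i=1+o_P(1),\qquad|\hat\bC(k)-\bC|=O_P(n^{-1/2}),
\end{equation}
and with probability tending to one the first line of \eqref{width} does not occur on $\cK$. Lemma \ref{pert} gives $g^a|\hat T(k)-T|=O_P(n^{-1/2})$. It also gives $\hat\sigma\le\sqrt2\,\hat e$ in the third line of \eqref{width}, so that $\hat w\le c\,\hat e$. As $\hat s=O_P(1)$, this proves the claim for $a=0$.

If $a=1$ and $\sqrt n\,g\to\infty$, then $\hat g(k)/g=1+o_P(1)$ and the claim follows in the same way. If $a=1$ and $\sqrt n\,g$ is bounded, it holds because $T$ and $\LB$ lie in $[0,1]$.

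\paragraph{Part (c).} Here $\rho_N\to\infty$ and $\sqrt n\,\gamma\to\infty$. Put $e=g^{-a}n^{-1/2}$, so that $\sigma$ is of exact order $e$. By \eqref{close}, the ratios $\hat\gamma(k)/\gamma$ and $\hat g(k)/g$ tend to $1$ in probability. Hence $\hat\kappa(k)\to\infty$, $\hat x(k)\to\infty$ and $\hat z(k)\to z_{1-\alpha}$ in probability. Lemma \ref{pert}(ii) with $\bA=\bC$ and Proposition \ref{loc} give
\[
\hat T(k)=T+\Lambda_G+o_P(e),\qquad g^a\|\hat G_i(k)-G_i\|=o_P(1).
\]
With Lemma \ref{var}(iii) we obtain $\hat\sigma(k)=\sigma+o_P(e)$, and so $\hat w(k)=z_{1-\alpha}\sigma+o_P(e)$. Since $T/e\ge\sqrt n\,\gamma\to\infty$, the positive part in \eqref{test} has no effect with probability tending to one. Therefore
\[
\LB=T+\Lambda_G-z_{1-\alpha}\sigma+o_P(\sigma),
\]
and Lemma \ref{lin}(i) completes the proof.

\paragraph{The corollary.} The statements for $T=\Delta$ follow from (a) and (c). The others follow from (b) if $C_1\ne C_2$. If $C_1=C_2$, then $T=0$, and Lemmas \ref{pert}(i) and \ref{mom}(ii) give
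\[
\LB\le\max_{n(k)>L(N)}\hat T(k)\le2g^{-a}\max_{n(k)>L(N)}|\hat\bC(k)-\bC|=O_P\big(L(N)^{-1/2}\big).
\]
So the rejection probability tends to zero for $\Delta>0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{lower}}

(a) In a Gaussian model $\langle\Sigma_iG_i,G_i\rangle=2\|C_i^{1/2}G_iC_i^{1/2}\|^2$. Define
\[
K_i=\frac{2h}{n_i\sigma}C_i^{1/2}G_iC_i^{1/2},\qquad C_i'=C_i+C_i^{1/2}K_iC_i^{1/2}.
\]
Then $\sum_in_i\|K_i\|^2=2h^2$ and $\sum_i\langle G_i,C_i'-C_i\rangle=h\sigma$. In particular, the $C_i'$ are covariance operators for large $N$, and $|\bC'-\bC|=O(n^{-1/2})=o(\gamma)$. By Lemma \ref{pert}, $T(\bC')=\Delta+(h+o(1))\sigma$, and the values of $g$, $\gamma$ and $\sigma$ at $\bC'$ are asymptotically equivalent to those at $\bC$. Theorem \ref{main}(c) gives the power of the test \eqref{test}.

By \eqref{grad}, $K_i$ has rank at most two. Passing from $C_i$ to $C_i'$ changes the variance of at most two independent standard normal coordinates of each observation from $1$ to $1+\mu$, where $\mu$ is an eigenvalue of $K_i$. Such a coordinate $\zeta$ contributes $\frac12\{\mu\zeta^2/(1+\mu)-\log(1+\mu)\}$ to the log likelihood ratio. Under $\bC$ the sum of these terms converges to $\mathcal N(-h^2/2,h^2)$. The bound now follows from the Neyman--Pearson lemma and Le Cam's third lemma.

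(b) If $\phi_\mu$ is the density of $\mathcal N(0,1+\mu)$, then for $|\mu|,|\mu'|<1$,
\begin{equation}\label{chi}
\int\phi_\mu\phi_{\mu'}/\phi_0=(1-\mu\mu')^{-1/2}.
\end{equation}
Let $k$ run through the powers of $4$ between $\max(\sqrt N,\theta_NN)$ and $N/2$. Their number $J$ tends to infinity. Put $\mu_k^2=(\log J)/(2k)$, so that $\max_k\mu_k\to0$. The null model has $C_1=C_2=C=\diag(2,1)$. The $k$-th alternative has
\[
k_0=k,\qquad C_2=C,\qquad C_1=C+\mu_k\,(C^{1/2}\varphi)\otimes(C^{1/2}\varphi),\qquad\varphi=(e_1+e_2)/\sqrt2 .
\]
For both values of $a$, the quantities $T$ and $\|C_1-C_2\|$ are of exact order $\mu_k$. As $L(N/k)\le c\log J$, any sequence of these alternatives has the stated properties.

Let $\ell_k$ be the likelihood ratio against the null model. For $k=4^l\le k'=4^{l'}$ and large $N$, \eqref{chi} gives
\[
\E_0[\ell_k\ell_{k'}]=(1-\mu_k\mu_{k'})^{-k/2}\le\exp(k\mu_k\mu_{k'})=J^{2^{l-l'-1}} .
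\]
The pairs with $|l-l'|\le J^{1/4}$ contribute at most $3J^{-1/4}$ to $\E_0(J^{-1}\sum_k\ell_k)^2$, and the other pairs contribute at most $1+o(1)$. Thus $J^{-1}\sum_k\ell_k\to1$ in $L^2$. The average power over the $J$ alternatives is therefore at most $\alpha+o(1)$, and so is the smallest power. \hfill$\Box$

\subsection{Proof of Theorem \ref{imposs}}

(a) For $t\in\mathbb R$ and large $N$ consider the Gaussian model
\[
C_1=(1+\Delta)\diag(1+t/\sqrt n,\,1),\qquad C_2=\varphi\otimes\varphi,\qquad\varphi=\Delta e_1+\sqrt{1-\Delta^2}\,e_2 .
\]
If $t<0$, then $T=\Delta$ for both values of $a$, and $\liminf\sqrt n\,g^a\sigma>0$ by \eqref{grad}. Moreover $\kappa_N$ converges to a positive multiple of $|t|$. If $t=t_N\to\infty$ with $t_N\le\sqrt n$, then $\sqrt n\,g^a(T-\Delta)\to\infty$. For $a=1$ this holds because then $T=\sqrt{1-\Delta^2}>\Delta$.

Let $\pi_N(t)$ be the rejection probability. By Pinsker's inequality the $\pi_N$ are uniformly Lipschitz on compact sets, so a subsequence converges pointwise to a function $\pi$. The models are locally asymptotically normal with information $1/2$. In this situation every pointwise limit of power functions is the power function of a test in the limit experiment $\{\mathcal N(t/\sqrt2,1):t\in\mathbb R\}$ \citep[Theorem 15.1]{vdV}. Hence $\pi$ is real analytic.

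If the claim were false, we would have $\pi=\alpha$ on a half-line, and therefore on $\mathbb R$. Then $\pi_N(t_N)\to\alpha$ along the subsequence for some slowly increasing $t_N\to\infty$. This contradicts consistency.

(b) Let $P_{\vartheta_1,\vartheta_2}$ be the Gaussian model with $C_1=\diag(\vartheta_1,\vartheta_2)$ and $C_2=3e_1\otimes e_1$, where $\vartheta_1,\vartheta_2<3$. Write $P_\vartheta=P_{\vartheta,\vartheta}$ and $U=3-\LB'$. Then $\LB'>T$ means that $U<\max(\vartheta_1,\vartheta_2)$. Suppose that both statements hold under $P_\vartheta$ for every $\vartheta\in[1,2]$, and define the probability measures
\[
\mathsf m_N(B)=\int_1^2P_\vartheta\big(\sqrt n(U-\vartheta)\in B\big)\,d\vartheta .
\]
By Fatou's lemma and dominated convergence, these measures are tight and $\mathsf m_N((-\infty,0))\to\alpha$.

Fix $h\in(0,1]$ and put $\vartheta_\pm=\vartheta\pm h/\sqrt n$. The event $\{U<\vartheta_+\}$ has probability at most $\alpha+o(1)$ under both $P_{\vartheta_+,\vartheta_-}$ and $P_{\vartheta_-,\vartheta_+}$, uniformly in $\vartheta\in[1,2]$. By \eqref{chi} with $\mu=h/(\vartheta\sqrt n)$, the $\chi^2$-divergence of their equal mixture from $P_\vartheta$ is
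\[
\tfrac12\{(1-\mu^2)^{-n}+(1+\mu^2)^{-n}\}-1\le\cosh(h^2)-1+o(1)\le h^4+o(1).
\]
Thus $P_\vartheta(U<\vartheta_+)\le\alpha+h^2+o(1)$, and $\limsup\mathsf m_N([0,h))\le h^2$.

For $|t|\le K$, the likelihood ratio of $P_\vartheta$ with respect to $P_{\vartheta+t/\sqrt n}$ has a third moment that is bounded in terms of $K$, for large $N$. The inequalities of H\"older and Jensen and a shift of the integration variable give
\[
\mathsf m_N([t,t+h))\le c_K\{\mathsf m_N([0,h))+o(1)\}^{2/3}.
\]
Covering $[-K,K)$ by such intervals, we obtain $\limsup\mathsf m_N([-K,K))\le c_K(2K/h+1)h^{4/3}$. The right side tends to $0$ as $h\to0$, which contradicts tightness. \hfill$\Box$

\subsection{Proof of Proposition \ref{fail}}

For fixed $d$, the total variation distance between the two models tends to zero. So we may take $C_1=2\diag(1,\dots,1)$. By Proposition 2.2 of \cite{DK}, which requires no gap, their estimated change point is $k_0+o_P(\sqrt N)$. Replacing it by $k_0$ alters the finitely many covariance estimators $\hat C_{i,\lambda}$ in their tests by $o_P(N^{-1/2})$.

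Jointly in $\lambda$, the matrices $\lambda\sqrt n(\hat C_{1,\lambda}-C_1)/2$ converge in distribution to matrices $\mathbb G(\lambda)$ from the Gaussian orthogonal ensemble with off-diagonal variance $\lambda$. The largest eigenvalue of $\mathbb G(\lambda)$ is almost surely simple, and it equals $2\sqrt{\lambda d}\,(1+o_P(1))$ as $d\to\infty$ \citep[Theorem 2.1.22]{AGZ}. Its eigenvector is uniformly distributed on the sphere. The distribution of the second sample does not depend on $d$.

Now let $N\to\infty$ and then $d\to\infty$. We obtain $\hat D(\lambda)\to2$ in probability for each $\lambda$. The normalizer therefore tends to $0$, which settles the eigenfunction test. Next, $\sqrt{n/d}\,(\hat E(\lambda)-1)\to8\lambda^{-1/2}$ in probability. The ratio of the left side of \eqref{DKtest} to the normalizer thus tends to $(\int f\,d\nu)^{-1/2}$, where $f(\lambda)=\lambda^3(1-\sqrt\lambda)^2$. On $[0,1]$ the function $f$ is unimodal, with integral $1/180$ and maximum below $0.012$. Hence $\int f\,d\nu\le(20/180+0.012)/19<1/144$, and the limit exceeds $12>9.895$. \hfill$\Box$

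\section{Technical details}\label{appB}

Assumption \ref{ass} is in force in Lemmas \ref{mom} to \ref{lin}.

\subsection{Perturbation bounds}

\begin{lemma}\label{pert}
Let $\bA,\bB$ be pairs of positive semidefinite Hilbert--Schmidt operators, and let $r=|\bA-\bB|$.
\begin{itemize}
\item[(i)] We have $\gamma(\bA)\le g(\bA)^aT(\bA)\le2\|A_1-A_2\|$ and
\[
g(\bA)^a|T(\bA)-T(\bB)|\le2r,\qquad|g(\bA)-g(\bB)|\le2r,\qquad|\gamma(\bA)-\gamma(\bB)|\le4r .
\]
\item[(ii)] If $\gamma(\bA)>0$, then $\|G_i(\bA)\|\le g(\bA)^{-a}$. If also $r\le\gamma(\bA)/16$, then $\gamma(\bB)>0$ and $g(\bB)\ge7g(\bA)/8$. In this case, with $K=11/\{g(\bA)^a\gamma(\bA)\}$,
\[
\|G_i(\bA)-G_i(\bB)\|\le Kr,\qquad\Big|T(\bB)-T(\bA)-\sum_i\langle G_i,B_i-A_i\rangle\Big|\le\frac{Kr^2}2,
\]
where in the last inequality the gradient may be taken at either $\bA$ or $\bB$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $P(A)=v_j(A)\otimes v_j(A)$. Let $\Psi=\tau_j$ if $a=0$ and $\Psi=P/\sqrt2$ if $a=1$. Then $T(\bA)=\|\Psi(A_1)-\Psi(A_2)\|$. Write $g(A)$ for the gap of a single operator.

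(i) Weyl's inequality $|\tau_l(A)-\tau_l(B)|\le\|A-B\|$ gives the bound for $g$ and all claims for $a=0$. For $a=1$ we argue as in \cite{YWS}:
\[
g(A)\|\Psi(A)-\Psi(B)\|\le\|(A-\tau_j(A))v_j(B)\|\le\|A-B\|+|\tau_j(B)-\tau_j(A)|\le2\|A-B\| .
\]
This gives the bounds involving $T$. Since $T\le1$, we have $\gamma=gT$, and so
\[
|\gamma(\bA)-\gamma(\bB)|\le g(\bA)|T(\bA)-T(\bB)|+T(\bB)|g(\bA)-g(\bB)|\le4r .
\]

(ii) In this paragraph $g$, $\gamma$ and $T$ refer to the point at which we differentiate. If $g>0$, then $P(A)=(2\pi\mathrm i)^{-1}\oint(z-A)^{-1}dz$, taken over the circle of radius $g/2$ around $\tau_j(A)$. On this circle the resolvent has operator norm at most $2/g$. Differentiating twice gives $\|D^2P\|\le2(g/2)(2/g)^3=8/g^2$. With $R$ as in \eqref{grad}, the first derivatives are $D\tau_j[E]=\langle P,E\rangle$ and $DP[E]=REP+PER$ \citep{Kato}. They yield \eqref{grad} and $\|DP\|\le\sqrt2/g$. In both cases, therefore, $\|D\Psi\|\le g^{-a}$ and $\|D^2\Psi\|\le6g^{-a-1}$. The chain rule gives $\|G_i\|\le g^{-a}$ and, with respect to the norm $|\cdot|$,
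\[
\|D^2T\|\le6g^{-a-1}+g^{-2a}/T\le7/(g^a\gamma).
\]
By (i), on the line segment from $\bA$ to $\bB$ we have $\gamma\ge3\gamma(\bA)/4$ and $g\ge7g(\bA)/8$. As $7\cdot\frac43\cdot\frac87<11$, it follows that $\|D^2T\|\le K$ on the segment. Taylor's formula finishes the proof.
\end{proof}

\subsection{Maximal inequalities}

\begin{lemma}\label{mom}
\begin{itemize}
\item[(i)] There are martingale differences $\xi_t'$ with $\|\xi_t'\|_p\le c$ such that $\|S_I-\sum_{t\in I}\xi_t'\|_p\le c$ for all intervals $I$. Within regime $i$ their covariance operator is the long run covariance operator $\Sigma_i$. In particular $s_i\le c$.
\item[(ii)] We have $\big\|\max_{J\subset I}\|S_J\|\big\|_p\le c|I|^{1/2}$, the maximum being over subintervals. If $J_l$ are intervals of length $l$ with a common left or right endpoint, then $\big\|\sup_{l\ge m}\|S_{J_l}\|/l\big\|_p\le cm^{-1/2}$. Also $\hat u=\E\hat u+o_P(1)$ and $1/M\le\E\hat u\le M^2$.
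\item[(iii)] For disjoint intervals $J_1,J_2,\dots$ there are independent vectors $(\xi_t^*)_{t\in J_b}$, $b\ge1$, each with the law of $(\xi_t)_{t\in J_b}$, such that $\sum_{t\in J_b}\|\xi_t-\xi_t^*\|_p\le c$.
\end{itemize}
\end{lemma}

\begin{proof}
By H\"older's inequality, the numbers $d_m=\max_i\|X_0^{(i)}\otimes X_0^{(i)}-X_{0,m}^{(i)}\otimes X_{0,m}^{(i)}\|_p$ have sum at most $4M^2$. For (iii), replace all innovations that precede $J_b$ by an independent copy, using a new copy for each $b$. The $m$-th element of $J_b$ changes by at most $d_m$ in $L^p$.

For (i) we use the decomposition of \cite{Gor}. Let $\mathcal F_t=\sigma(\epsilon_l:l\le t)$ and $\xi_t^{(i)}=X_t^{(i)}\otimes X_t^{(i)}-C_i$. Then $\|\E[\xi_{t+m}^{(i)}|\mathcal F_t]\|_p\le d_m$, so $V_t^{(i)}=\sum_{m\ge1}\E[\xi_{t+m}^{(i)}|\mathcal F_t]$ is bounded in $L^p$. For $t$ in regime $i$ take $\xi_t'=\xi_t^{(i)}+V_t^{(i)}-V_{t-1}^{(i)}$. These are martingale differences for $(\mathcal F_t)$, stationary within each regime. The difference in (i) telescopes to at most four terms $V_t^{(i)}$.

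The first bound in (ii) follows from Burkholder's maximal inequality in Hilbert space and from $\big\|\max_{t\in I}\|V_t^{(i)}\|\big\|_p\le c|I|^{1/p}$. The second follows by summing over the ranges $2^qm\le l<2^{q+1}m$. The same proof applies to $\|X_t\|^2$ in place of $Y_t$, which gives the claim about $\hat u$.
\end{proof}

\begin{lemma}\label{lil}
Let $I$ be a non-random interval of length $m$. Then $Z_I=O_P(1)$, and $Q_I\le2Z_I$ if $I$ lies in one regime. Let $\bar s$ be the largest $s_i$ among the regimes that meet $I$. If $m\to\infty$, then for fixed $\eta>0$ and $x\ge\sqrt{12}$,
\[
\limsup\P\big(Z_I>x(\bar s+\eta)\big)\le5e^{-x^2/4}.
\]
\end{lemma}

\begin{proof}
Let $S_l$ be the sum of the $\xi_t$ over the first $l$ elements of $I$. For $l\le m/2$,
\[
\|S_l-(l/m)S_m\|\le Z_I\big(\sqrt{lL(m/l)}+l/\sqrt m\big)\le2Z_I\sqrt{lL(m/l)} .
\]
For $l>m/2$ we use final subintervals instead. This gives $Q_I\le2Z_I$. Tightness of $Z_I$ is clear for bounded $m$, and otherwise follows from the last claim. We prove that claim for initial subintervals, with $5/2$ in place of $5$. Final subintervals are treated in the same way.

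\textbf{Step 1:} The indices $l\le\log m$ fall into $O(\log\log m)$ dyadic ranges. By Lemma \ref{mom}(ii), the maximum of $\|S_l\|/\sqrt{lL(m/l)}$ over one range exceeds a fixed positive number with probability $O((\log\log m)^{-p/2})$. As $p>2$, the maximum over all $l\le\log m$ is $o_P(1)$.

\textbf{Step 2:} Let $J_b$ consist of the elements of $I$ in positions $(b-1)^4<l\le b^4$. Let $\zeta_b=\sum_{t\in J_b}\xi_t^*$ be the independent block sums from Lemma \ref{mom}(iii), so that $\|\zeta_b\|_p\le cb^{3/2}$. Choose $\beta\in(3/2+1/p,2)$, and let $\bar\zeta_b$ be the centered version of $\zeta_b1\{\|\zeta_b\|\le b^\beta\}$. Then $\E\|\zeta_b-\bar\zeta_b\|\le cb^\beta b^{(3/2-\beta)p}$, and $\sum_bb^{(3/2-\beta)p}<\infty$. Consequently
\[
\Xi=\sup_bb^{-\beta}\max_{J\subset J_b}\|S_J\|+\sum_bb^{-\beta}\|S_{J_b}-\bar\zeta_b\|
\]
has bounded expectation. (For the first term, bound its $p$-th power by the sum over $b$.) For $l$ in block $b$ put $\bar S_l=\sum_{b'<b}\bar\zeta_{b'}$. Then $\|S_l-\bar S_l\|\le b^\beta\Xi\le4l^{\beta/4}\Xi$. As $\beta<2$, we conclude that $\max_{l>\log m}\|S_l-\bar S_l\|/\sqrt l=o_P(1)$.

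\textbf{Step 3:} We use the Bernstein form of Theorem 3.4 of \cite{Pin}. Consider independent centered variables in a Hilbert space, with norms at most $r$ and with second moments summing to at most $v$. Then the largest norm of their partial sums exceeds $y$ with probability at most $2\exp\{-y^2/(2v+2ry/3)\}$.

For $q\ge0$ with $m_q=2^{-q}m>\log m$, we apply this to the $\bar\zeta_b$ with $b^4\le m_q$. By Lemma \ref{mom}(i), $\E\|\bar\zeta_b\|^2\le\bar s^2|J_b|+c|J_b|^{1/2}$. With $s'=\bar s+\eta/2$ we may therefore take
\[
v=\bar s^2m_q+cm_q^{5/8},\qquad r=2m_q^{\beta/4},\qquad y=xs'\sqrt{m_qL(2^q)/2}.
\]
Since $L(2^q)=O(\log\log m)$ and $m_q>\log m$, we have $v+ry/3\le s'^2m_q$ for all these $q$, once $m$ is large. For $m_{q+1}<l\le m_q$ we have $xs'\sqrt{lL(m/l)}\ge y$. Hence
\[
\P\Big(\max_{l>\log m}\frac{\|\bar S_l\|}{\sqrt{lL(m/l)}}>xs'\Big)\le2\sum_{q\ge0}e^{-x^2L(2^q)/4}\le2e^{-x^2/4}\sum_{q\ge0}(1+q)^{-3}\le\frac52e^{-x^2/4}.
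\]
Together with Steps 1 and 2 this proves the claim.
\end{proof}

\subsection{Variance estimation and the linear term}

\begin{lemma}\label{var}
For $i=1,2$ the following holds.
\begin{itemize}
\item[(i)] $\max_k\tr\hat\Sigma_i(k)=O_P(1)$.
\item[(ii)] If $n_i\to\infty$, then $\|\hat\Sigma_i(k_0)-\Sigma_i\|+|\tr\hat\Sigma_i(k_0)-s_i^2|=O_P(n_i^{-\varepsilon})$, where $\varepsilon=1/2-1/p$.
\item[(iii)] If $n\to\infty$ and $d_N=o(n)$, then $\max_{|k-k_0|\le d_N}\|\hat\Sigma_i(k)-\Sigma_i\|=o_P(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The blocks do not depend on $k$, only their number does, and we continue them beyond the sample. Define $H_b^\circ$ like $H_b$, with $\xi_t$ in place of $Y_t$. Then $\|H_b^\circ\|_p\le c$. We have $H_b=H_b^\circ$ except for at most one block, namely the one that meets both regimes. If this exceptional block is used in $\hat\Sigma_i(k)$, then its norm is at most that of the removed block, which is not exceptional.

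Regard $W_b=(H_b^\circ\otimes H_b^\circ,\|H_b^\circ\|^2)$ as an element of a Hilbert space. By Lemma \ref{mom}(iii), there are independent $W_b^*$ with the same marginal laws and with $\|W_b-W_b^*\|_{p/2}\le cb^{-1/2}$. Independent centered Hilbert space variables $U_b$ satisfy $\E\|\sum U_b\|^q\le c\sum\E\|U_b\|^q$ for $q\in[1,2]$. With $q=p/2$ we obtain
\begin{equation}\label{lln}
\Big\|\frac1B\sum_{b\le B}(W_b-\E W_b)\Big\|_{p/2}\le c\big(B^{2/p-1}+B^{-1/2}\big)\le cB^{-2\varepsilon}.
\end{equation}

(i) We have $\tr\hat\Sigma_i(k)\le\sup_BB^{-1}\sum_{b\le B}\|H_b^\circ\|^2$. At the cost of a factor $2$ we may restrict $B$ to powers of $2$, along which the bounds \eqref{lln} are summable.

(ii) Here $B$ is of order $\sqrt{n_i}$ and no block is exceptional. By Lemma \ref{mom}(i), $H_b^\circ$ is within $cb^{-1/2}$ in $L^2$ of a variable with covariance operator $\Sigma_i$. So $\E[H_b^\circ\otimes H_b^\circ]$ is within $cb^{-1/2}$ of $\Sigma_i$ in trace norm. The removed term contributes $B^{-1}\max_{b\le B}\|H_b^\circ\|^2=O_P(B^{2/p-1})$. The claim follows from \eqref{lln}.

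(iii) Let $B$ be the number of blocks at $k_0$. For the $k$ in question, the number of blocks lies between non-random bounds $B^-$ and $B^+$ with $B^\pm/B\to1$. The sums that define $\hat\Sigma_i(k)$ and $\hat\Sigma_i(k_0)$ differ in norm by at most
\[
\sum_{B^-<b\le B^+}\|H_b^\circ\|^2+4\max_{b\le B^+}\|H_b^\circ\|^2=o_P(B).
\]
Now apply (ii).
\end{proof}

For a pair $F=(F_1,F_2)$ of self-adjoint Hilbert--Schmidt operators define
\[
\Lambda_F=\sum_i\langle F_i,\hat C_i(k_0)-C_i\rangle,\qquad
\sigma_F^2=\sum_i\frac{\langle\Sigma_iF_i,F_i\rangle}{n_i},\qquad
\hat\sigma_F^2=\sum_i\frac{\langle\hat\Sigma_i(k_0)F_i,F_i\rangle}{n_i}.
\]

\begin{lemma}\label{lin}
Let $n\to\infty$, and let $F$ be non-random, possibly depending on $N$, with $\|F_i\|\le1$.
\begin{itemize}
\item[(i)] If $\sqrt n\,\sigma_F\ge(\log n)^{-2}$, then $\Lambda_F/\sigma_F\to_D\mathcal N(0,1)$.
\item[(ii)] In all cases, for fixed $z\ge0$ and $\eta>0$,
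\[
\limsup\P\Big(\Lambda_F>z\hat\sigma_F+\frac\eta{\sqrt n\log n}\Big)\le1-\Phi(z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{mom}(i), $\|\Lambda_F\|_2=\sigma_F+O(1/n)$.

(i) Split each regime into $B=\lfloor n^{1/4}\rfloor$ intervals of nearly equal length and apply Lemma \ref{mom}(iii). Up to an $L^p$-error of order $B/n=o(\sigma_F)$, the variable $\Lambda_F$ is a sum of $2B$ independent centered terms, each with $L^p$-norm at most $c(Bn)^{-1/2}$. The Lyapunov ratio is at most $cB^{1-p/2}(\log n)^{2p}$, which tends to zero.

(ii) By Lemma \ref{var}(ii), $|\hat\sigma_F-\sigma_F|\le|\hat\sigma_F^2-\sigma_F^2|^{1/2}=O_P(n^{-1/2-\varepsilon/2})$. So the claim follows from (i) along subsequences with $\sqrt n\,\sigma_F\ge(\log n)^{-2}$. Along the remaining subsequences the probability tends to zero by Chebyshev's inequality.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Anderson et~al.(2010)]{AGZ}
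Anderson, G.~W., Guionnet, A., and Zeitouni, O. (2010). {\em An Introduction to Random Matrices}. Cambridge University Press.

\bibitem[Andrews(2012)]{And}
Andrews, D.~W.~K. (2012). Similar-on-the-boundary tests for moment inequalities exist, but have poor power. Cowles Foundation Discussion Paper 1815R.

\bibitem[Andrews and Cheng(2012)]{AC}
Andrews, D.~W.~K. and Cheng, X. (2012). Estimation and inference with weak, semi-strong, and strong identification. {\em Econometrica}, 80:2153--2211.

\bibitem[Aue et~al.(2023)]{ADR}
Aue, A., Dette, H., and Rice, G. (2023). Two-sample tests for relevant differences in the eigenfunctions of covariance operators. {\em Statistica Sinica}, 33. arXiv:1909.06098.

\bibitem[Aue et~al.(2020)]{ARS}
Aue, A., Rice, G., and S\"onmez, O. (2020). Structural break analysis for spectrum and trace of covariance operators. {\em Environmetrics}, 31. arXiv:1804.03255.

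\bibitem[Bastian(2026)]{Bas}
Bastian, P. (2026). Selfnormalization for relevant inference with supremum-type statistics. arXiv:2607.27818.

\bibitem[Berger and Boos(1994)]{BB}
Berger, R.~L. and Boos, D.~D. (1994). P values maximized over a confidence set for the nuisance parameter. {\em Journal of the American Statistical Association}, 89:1012--1016.

\bibitem[Cai et~al.(2026)]{CLH}
Cai, L., Li, W., and Hu, Q. (2026). Inference theory for functional covariance structure across sampling regimes. arXiv:2611.41049.

\bibitem[Dette et~al.(2020)]{DKV}
Dette, H., Kokot, K., and Volgushev, S. (2020). Testing relevant hypotheses in functional time series via self-normalization. {\em Journal of the Royal Statistical Society, Ser.\ B}, 82:629--660.

\bibitem[Dette and Kutta(2021)]{DK}
Dette, H. and Kutta, T. (2021). Detecting structural breaks in eigensystems of functional time series. {\em Electronic Journal of Statistics}, 15:944--983. arXiv:1911.07580.

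\bibitem[Dette and Wied(2016)]{DW}
Dette, H. and Wied, D. (2016). Detecting relevant changes in time series models. {\em Journal of the Royal Statistical Society, Ser.\ B}, 78:371--394.

\bibitem[Elliott and M\"uller(2007)]{EM07}
Elliott, G. and M\"uller, U.~K. (2007). Confidence sets for the date of a single break in linear time series regressions. {\em Journal of Econometrics}, 141:1196--1218.

\bibitem[Elliott and M\"uller(2014)]{EM14}
Elliott, G. and M\"uller, U.~K. (2014). Pre and post break parameter inference. {\em Journal of Econometrics}, 180:141--157.

\bibitem[Gao et~al.(2020)]{GHZ}
Gao, C., Han, F., and Zhang, C.-H. (2020). On estimation of isotonic piecewise constant signals. {\em Annals of Statistics}, 48:629--654.

\bibitem[Gordin(1969)]{Gor}
Gordin, M.~I. (1969). The central limit theorem for stationary processes. {\em Doklady Akademii Nauk SSSR}, 188:739--741.

\bibitem[Hall et~al.(2009)]{HLPP}
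Hall, P., Lee, Y.~K., Park, B.~U., and Paul, D. (2009). Tie-respecting bootstrap methods for estimating distributions of sets and functions of eigenvalues. {\em Bernoulli}, 15:380--401.

\bibitem[Hirano and Porter(2012)]{HP}
Hirano, K. and Porter, J.~R. (2012). Impossibility results for nondifferentiable functionals. {\em Econometrica}, 80:1769--1790.

\bibitem[Kato(1976)]{Kato}
Kato, T. (1976). {\em Perturbation Theory for Linear Operators}, second edition. Springer, Berlin.

\bibitem[Moen(2024)]{Moen}
Moen, P.~A.~J. (2024). Minimax rates in variance and covariance changepoint testing. arXiv:2405.07757.

\bibitem[Paindaveine et~al.(2020)]{PRV}
Paindaveine, D., Remy, J., and Verdebout, T. (2020). Testing for principal component directions under weak identifiability. {\em Annals of Statistics}, 48:324--345.

\bibitem[Pinelis(1994)]{Pin}
Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\em Annals of Probability}, 22:1679--1706.

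\bibitem[Torgovitski(2015)]{Tor}
Torgovitski, L. (2015). Detecting changes in Hilbert space data based on ``repeated'' and change-aligned principal components. arXiv:1509.07409.

\bibitem[van Delft and Dette(2022)]{vDD}
van Delft, A. and Dette, H. (2022). Pivotal tests for relevant differences in the second order dynamics of functional time series. {\em Bernoulli}, 28:2260--2293.

\bibitem[van~der Vaart(1998)]{vdV}
van~der Vaart, A.~W. (1998). {\em Asymptotic Statistics}. Cambridge University Press.

\bibitem[Verzelen et~al.(2023)]{VFLR}
Verzelen, N., Fromont, M., Lerasle, M., and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. {\em Annals of Statistics}, 51. arXiv:2010.11470.

\bibitem[Wu and Zhao(2007)]{WZ}
Wu, W.~B. and Zhao, Z. (2007). Inference of trends in time series. {\em Journal of the Royal Statistical Society, Ser.\ B}, 69:391--410.

\bibitem[Yu et~al.(2015)]{YWS}
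Yu, Y., Wang, T., and Samworth, R.~J. (2015). A useful variant of the Davis--Kahan theorem for statisticians. {\em Biometrika}, 102:315--323.

\end{thebibliography}

\end{document}
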